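\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak o}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

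\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Skew representations of twisted Yangians\\ for arbitrary highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g_N=\oa_N$ or $\spa_N$ and let $N-M$ be even. The twisted Yangian $\Y(\g_{N-M})$ acts on the space of $\g_M$-singular vectors of weight $\mu$ in the irreducible $\g_N$-module with highest weight $\la$. Molev identified this representation for finite-dimensional modules over $\spa_N$ and asked for its decomposition in the orthogonal case. We determine it for both series, for all complex $\la$ and all $\mu$ whose Verma module is projective. It is a direct sum of at most two irreducible modules. We find which of them are present and calculate their highest weights in terms of chains in a multisegment. For $N-M\ge4$ complete reducibility fails, for some $\la$, at every other $\mu$.
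\end{abstract}

\section{Introduction}

When a representation of a reductive Lie algebra is restricted to a reductive subalgebra, the singular vectors of a given weight form a module over the centralizer of the subalgebra in the enveloping algebra. For the classical series, Olshanski's centralizer construction \cite{O,MO} turns these modules into representations of Yangians and twisted Yangians, known as {\it skew representations}. One would like to locate them in the highest weight classification. For finite-dimensional representations of $\gl_N$ this was done by Nazarov and Tarasov \cite{NT}.

Let $\g_N$ be $\oa_N$ or $\spa_N$, let $L(\la)$ be its irreducible module with highest weight $\la$, and let $L(\la)^+_\mu$ be the space of $\g_M$-singular vectors of weight $\mu$ in $L(\la)$. As in \cite{M2}, the difference $N-M$ is even throughout. Molev \cite{M2} defined an action of the twisted Yangian $\Y(\g_{N-M})$ on this space by means of a quantum Sylvester theorem. Assuming that $\g_N=\spa_N$ and $\dim L(\la)<\infty$, he proved irreducibility and found the highest weight and the Drinfeld polynomials. The calculation depends on a basis of Gelfand--Tsetlin type in $L(\la)$. In the orthogonal case irreducibility fails, and complete reducibility and the decomposition were left as a problem \cite[Remark~4.3]{M2}.

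Our main result, Theorem~\ref{thm:main}, removes both assumptions. The weight $\la$ is arbitrary. The weight $\mu$ may be non-integral or singular, and we only require the Verma module $M(\mu)$ to be projective. This allows every central character of $\g_M$, and for $N-M\ge4$ it is exactly the condition under which $L(\la)^+_\mu$ is completely reducible for all $\la$ (Proposition~\ref{prop:sharp}).

The answer has the following form. Each coordinate of $\la+\rho$ is joined by a segment to the corresponding coordinate of $\mu+\rho$, the missing coordinates of $\mu$ being placed far away. The resulting multisegment describes one irreducible summand. In the orthogonal case there may be a second summand, whose multisegment has an additional string of one-point segments. A summand vanishes precisely when its multisegment contains a chain of a certain kind. Otherwise its highest weight is found by counting the segments that must be deleted to destroy shorter chains. For finite-dimensional $L(\la)$ this gives closed formulas, which solve Molev's problem for all tensor and spinor representations (Section~\ref{sec:fd}).

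Some parts of the orthogonal finite-dimensional case were known. The case $N-M=2$ is treated in \cite[Chapter~9]{M3}. For tensor representations, Nazarov \cite{N2} realized the multiplicity spaces of $O_M\subset O_N$ by a fusion procedure and noted that they are irreducible or split into two irreducibles. In the related setting of Howe duality, Khoroshkin and Nazarov \cite{KN} obtained irreducible twisted Yangian modules from arbitrary irreducible highest weight modules, under the same condition on the second weight as ours. Our main concern is the nonvanishing criterion and the highest weight.

The proof uses no basis of $L(\la)$. Section~\ref{sec:cr} derives complete reducibility from the theory of Bernstein and Gelfand \cite{BG}, by an argument going back to Lepowsky and McCollum \cite{LM}. In Section~\ref{sec:he} we attach a simple module over a degenerate affine Hecke algebra to each simple Harish-Chandra bimodule of $O_N$ or $Sp_N$, and we find its multisegment. This is modelled on the functors of Arakawa and Suzuki \cite{AS} and of Chan and Wong \cite{CW} for $GL_N$. It uses Howe's notion of degree \cite{H} and the Jucys--Murphy elements of \cite{N1}. A string of parameters like the one describing our second summand appears in the work of Adams and Barbasch \cite{AB} on complex dual pairs. In Section~\ref{sec:hw} the action of the twisted Yangian on the highest vector is expressed through the Drinfeld functor \cite{D,A}, and then evaluated with the multisegment duality of \cite{MW,KZ}.

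\section{Skew representations}\label{sec:sr}

\subsection{Preliminaries}

We follow the conventions of \cite{M2}. Let $N=2n$ or $2n+1$. Matrix indices run over $-n,\dots,n$, with $0$ omitted for even $N$. The Lie algebra $\g_N$ is spanned by $F_{ij}=E_{ij}-\theta_{ij}E_{-j,-i}$, where $\theta_{ij}=1$ for $\oa_N$ and $\theta_{ij}={\rm sgn}\,i\cdot{\rm sgn}\,j$ for $\spa_N$. The $F_{ij}$ with $i<j$ are positive root vectors. A weight is the tuple of eigenvalues of $F_{11},\dots,F_{nn}$, and weights are paired by the standard bilinear form. The half-sum of positive roots has coordinates
\[
\rho_i=-i+1,\quad -i+1/2,\quad -i\qquad\text{for}\qquad\oa_{2n},\quad\oa_{2n+1},\quad\spa_{2n},
\]
respectively. Set $\kappa_N=(N-1)/2$ for $\oa_N$ and $\kappa_N=(N+1)/2$ for $\spa_N$.

Fix $M\ge1$ with $N-M=2(n-m)>0$. Let $\Bc$ be the set of indices with $|i|\le m$ and let $\Ac$ be its complement. The subalgebra $\g_M$ is spanned by the $F_{ij}$ with $i,j\in\Bc$. For $\la\in\CC^n$ and $\mu\in\CC^m$ put
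\[
L(\la)^+_\mu=\Hom_{\g_M}(M(\mu),L(\la)),\qquad l_i=-\la_i-\rho_i,\qquad h_i=-\mu_i-\rho_i.
\]
Let $F=(F_{ij})$ and $w=u-\kappa_M$, and introduce the matrix
\[
\Sigma(u)=w+F_{\Ac\Ac}-F_{\Ac\Bc}\,(w+F_{\Bc\Bc})^{-1}F_{\Bc\Ac}.
\]
The homomorphism $\Y(\g_{N-M})\to\U(\g_N)$ of the quantum Sylvester theorem takes the generating series $s_{ab}(u)$, $a,b\in\Ac$, to $w^{-1}\Sigma_{ab}(u)$ times a normalized Sklyanin determinant for $\g_M$; see \cite[Propositions~2.4, 2.5 and Theorem~3.1]{M2}. This determinant is central in $\U(\g_M)$ and its eigenvalue is known \cite[Chapter~7]{M3}. Thus the action on $L(\la)^+_\mu$ is
\begin{equation}\label{action}
s_{ab}(u)\mapsto\frac{\nu(u)}{w}\,\Sigma_{ab}(u),\qquad
\nu(u)=\prod_{i=1}^m\frac{(u+1/2)^2-h_i^2}{(u+1/2)^2-\rho_i^2}.
\end{equation}
A module has {\it highest weight} $(\mu_{m+1}(u),\dots,\mu_n(u))$ if it is generated by a nonzero vector $\xi$ such that $s_{ab}(u)\xi=0$ for $a<b$ and $s_{aa}(u)\xi=\mu_a(u)\xi$ for $a>m$. An irreducible module of this kind is determined by its highest weight.

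We call $\mu$ {\it dominant} if $(\mu+\rho,\al^\vee)$ is not a negative integer for any positive root $\al$ of $\g_M$. This is equivalent to the projectivity of $M(\mu)$ in the category $\Oc$. For dominant $\mu$, the pair $(\la,\mu)$ is {\it admissible} if $\la_i-\mu_i\in\ZZ$ for $i\le m$, and $(\la+\rho,\al)\le0$ for every positive root $\al$ of $\g_M$ orthogonal to $\mu+\rho$.

\subsection{The main theorem}

For complex $b,c$ with $c-b\in\ZZ_{>0}$, the {\it segment} $\langle b,c\rangle$ is the set $\{b+1/2,b+3/2,\dots,c-1/2\}$. We write $\langle b,c\rangle<\langle b',c'\rangle$ if $b'-b$ and $c'-c$ are both positive integers. A {\it multisegment} $\mm$ is a finite multiset of segments, and $|\mm|$ is the sum of their cardinalities.

For $r\ge0$ and $x\in\CC$ consider the poset of those segments of $\mm$ which meet $\{x-r,x-r+1,\dots,x\}$. Let $\delta_r(x)$ be the least number of elements whose removal leaves this poset with no chain of $r+1$ elements. In other words, $\delta_r(x)$ is the size of the complement of a largest union of $r$ antichains, an invariant studied by Greene and Kleitman \cite{GK}. Set
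\[
D[\mm,r](u)=\prod_{x}(u-x)^{\delta_r(x)}.
\]

Let $(\la,\mu)$ be admissible. For $i>m$ choose $h_i\in l_i+\ZZ$ with $0\ll{\rm Re}\,h_{m+1}\ll\dots\ll{\rm Re}\,h_n$. For $i=1,\dots,n$ put
\[
\De_i=\langle l_i,h_i\rangle\quad\text{if}\quad h_i-l_i>0,\qquad
\De_i=\langle -l_i,-h_i\rangle\quad\text{if}\quad h_i-l_i<0,
\]
and omit $\De_i$ if $h_i=l_i$. For $m\le k\le n$ let $\mm^+_k$ consist of the $\De_i$ with $i\le k$.

In the symplectic case set $p=0$. In the orthogonal case let $p$ be the least nonnegative integer of the same parity as $N$ such that neither $(p/2,p/2)$ nor $(-p/2,-p/2)$ occurs among the pairs $(l_i,h_i)$, $i\le m$. If $p>0$, let $\mm^-_k$ be obtained from $\mm^+_k$ by adding the $p$ one-point segments
\begin{equation}\label{string}
\langle t-1,t\rangle,\qquad t=-p/2+1,\,-p/2+2,\dots,p/2.
\end{equation}
The sign $\ve$ will take the value $+$ if $p=0$, and both values if $p>0$. Define
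\[
D^\ve_k(u)=D[\mm^\ve_k,\,k-m](u),\qquad k=m,\dots,n.
\]
These polynomials do not depend on the choice of the large $h_i$. Indeed, only $k-m$ segments of $\mm_k^\ve$ involve them, so a chain of $k-m+1$ segments contains one of the others, and this bounds $x$.

\begin{thm}\label{thm:main}
Let $\g_N=\oa_N$ or $\spa_N$, let $\la\in\CC^n$ be arbitrary and let $\mu$ be dominant. If $(\la,\mu)$ is not admissible then $L(\la)^+_\mu=0$. If it is admissible then, as a $\Y(\g_{N-M})$-module,
\[
L(\la)^+_\mu=U^+\quad\text{for}\quad p=0,\qquad L(\la)^+_\mu=U^+\oplus U^-\quad\text{for}\quad p>0.
\]
The module $U^\ve$ is nonzero if and only if $D^\ve_n(u)=1$. In that case it is irreducible, with highest weight given for $k=m+1,\dots,n$ by
\begin{equation}\label{hw}
\mu_k(u)=\nu(u)\,\frac{w+\la_k}{w}\cdot
\frac{D^\ve_{k-1}(u+k-m)}{D^\ve_{k-1}(u+k-m-1)}\cdot
\frac{D^\ve_{k}(u+k-m-1)}{D^\ve_{k}(u+k-m)}.
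\end{equation}
\end{thm}

\begin{example}
For $\spa_4\subset\spa_8$ take $\la=(0,2,1,t)$ with $t\in\CC$, and $\mu=(-2,-2)$. The segments are $\langle1,3\rangle$, $\langle0,4\rangle$, $\langle2,h_3\rangle$ and $\langle4-t,h_4\rangle$. We find
\[
D^+_2(u)=(u-\tfrac12)(u-\tfrac32)^2(u-\tfrac52)^2(u-\tfrac72),\qquad
D^+_3(u)=(u-\tfrac52)(u-\tfrac72)(u-\tfrac92).
\]
A chain of three segments meeting some set $\{x-2,x-1,x\}$ exists exactly when $4-t\in\{3,4,5\}$. So $L(\la)^+_\mu$ is zero for $t=-1,0,1$ and irreducible for all other $t$.
\end{example}

The proof of the theorem occupies the next three sections.

\section{Complete reducibility}\label{sec:cr}

\subsection{Equivariant modules}

In this subsection $N=M$ is allowed. Let $K$ be the group $O_M$ or $Sp_M$ and let $K^\circ$ be its identity component. In the orthogonal case let $\si\in K$ be the reflection which changes the sign of the basis vector $e_0$ for odd $M$, and exchanges $e_1$ and $e_{-1}$ for even $M$. It preserves the triangular decomposition of $\g_N$. It fixes all weights for odd $M$, and changes the sign of the first coordinate for even $M$.

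An {\it equivariant module} is a $\g_N$-module $\Xc$ with a rational action of $K$ such that the map $\g_N\ot\Xc\to\Xc$ commutes with $K$. We define $K^\circ$-equivariant modules in the same way. The difference between the action of $\g_M\subset\g_N$ and the differential of the group action is a right action of $\g_M$. So for $N=M$ we are dealing with Harish-Chandra bimodules.

For a $\g_M$-module $Y$ and a $\g_N$-module $X$, let $\Lc(Y,X)$ be the largest subspace of $\Hom_\CC(Y,X)$ on which the adjoint action of $\g_M$ integrates to a rational action of $K^\circ$. It is a $K^\circ$-equivariant module, and
\[
(\Lc(Y,X)\ot W)^{K^\circ}=\Hom_{\g_M}(Y,X\ot W)
\]
for any finite-dimensional rational $K^\circ$-module $W$. We use three known facts. For the first two see \cite{BG} and \cite[Chapters~6 and~7]{J}. The third is a form of Weyl's first fundamental theorem; cf. \cite[Section~4]{MO}.
\begin{itemize}
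\item[(B1)] For every $\mu$ the map $\U(\g_M)\to\Lc(M(\mu),M(\mu))$ is surjective.
\item[(B2)] Let $N=M$ and let $\mu$ be dominant. Then $\Lc(M(\mu),L(\la))\ne0$ if and only if $(\la,\mu)$ is admissible. Every simple $K^\circ$-equivariant module whose right central character is that of $M(\mu)$ has this form.
\item[(I)] The $K$-invariant polynomials in a matrix $X\in\g_M$ and several vectors $y_j\in\CC^M$ are generated by the traces ${\rm tr}\,X^r$ and the scalar products $(y_i,X^ry_j)$, $r\ge0$.
\end{itemize}

For $m\le k\le n$, the {\it $k$-depth} of a weight vector is the eigenvalue of $\sum_{a>k}(F_{aa}-\la_a)$. It grades both $L(\la)$ and $\Lc(M(\mu),L(\la))$ by nonnegative integers. Let $\uu_k$ be the span of the $F_{ia}$ with $i\le k<a$, and put $\la^{(k)}=(\la_1,\dots,\la_k)$. The $\uu_k$-invariants of $L(\la)$ form its component of depth zero, which is $L_k\ot L(\la^{(k)})$. Here $L_k$ is the irreducible $\gl_{n-k}$-module with highest weight $(\la_{k+1},\dots,\la_n)$. Consequently the component of depth zero in $\Lc(M(\mu),L(\la))$ is
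\begin{equation}\label{top}
\Lc(M(\mu),L(\la))^{\uu_k}=L_k\ot\Lc(M(\mu),L(\la^{(k)})).
\end{equation}

\begin{lem}\label{lem:simple}
Let $\mu$ be dominant. The $K^\circ$-equivariant module $\Lc(M(\mu),L(\la))$ is nonzero if and only if $(\la,\mu)$ is admissible. It is then simple, and distinct $\la$ give non-isomorphic modules.
\end{lem}

\begin{proof}
The first claim follows from (B2) and \eqref{top} with $k=m$. Let $X$ be a $\g_N$-module in $\Oc$, let $W\subset\Lc(M(\mu),X)$ be a finite-dimensional $K^\circ$-submodule, and put $X'=\U(\g_N)WM(\mu)$. Take any finite-dimensional $K^\circ$-submodule $W'\subset\Lc(M(\mu),X')$. Since $W'\ot M(\mu)$ is projective, its evaluation map to $X'$ lifts to $T\ot W\ot M(\mu)$ for some finite-dimensional $K$-stable subspace $T\subset\U(\g_N)$. By (B1) this gives $W'\subset T\,W\,\U(\g_M)$. Thus $W$ generates $\Lc(M(\mu),X')$.

Taking $X=L(\la)$ proves simplicity. Taking $X=L(\la)\oplus L(\la')$ with $\la'\ne\la$ shows that no submodule is the graph of an isomorphism between the two summands.
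\end{proof}

\begin{lem}\label{lem:norm}
It suffices to prove Theorem~\ref{thm:main} under the following assumption: if $\g_M=\oa_{2m}$ and one of $h_1,\dots,h_m$ is zero, then $h_1=0$.
\end{lem}

\begin{proof}
We may suppose that $\la_i-\mu_i\in\ZZ$ for all $i\le m$. Let $i$ be the least index with $h_i=0$ and suppose that $i>1$. By dominance, $c=-h_{i-1}$ is not an integer. Let $\al$ be the simple root with root vector $F_{i-1,i}$ and put $f=F_{i,i-1}$. Over the corresponding $\mathfrak{sl}_2$, the module $L(\la)$ is a direct sum of irreducible Verma modules.

In the twisted localization $f^cL(\la)[f^{-1}]$ of \cite[Section~4]{Ma}, take the submodule on which $F_{i-1,i}$ is locally nilpotent. This operation replaces a Verma summand with highest vector $v$ of weight $t-1$ by the one with highest vector $f^tv$, and it is inverted by the same operation with $-c$. Hence the result is $L(s_\al\cdot\la)$, and $v\mapsto f^cv$ is an isomorphism $L(\la)^+_\mu\to L(s_\al\cdot\la)^+_{s_\al\cdot\mu}$ of $\U(\g_N)^{\g_M}$-modules. The shifted action of $s_\al$ exchanges the pairs $(l_{i-1},h_{i-1})$ and $(l_i,h_i)$. It preserves dominance, admissibility and all the data in the theorem. We repeat this step until $i=1$.
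\end{proof}

From now on admissible pairs are assumed to satisfy this condition. In the orthogonal case, $p>0$ then holds if and only if $\si$ fixes both $\la$ and $\mu$. This is clear for odd $N$. For even $N$, if $l_i=h_i=0$ with $1<i\le m$, then $h_1=0$, and admissibility gives $\pm l_1\le0$, so that $l_1=0$.

To an admissible pair we attach equivariant modules $\Xc^\ve(\la,\mu)$ as follows. In the symplectic case $\Xc^+=\Lc(M(\mu),L(\la))$. If $p>0$, then $\si$ acts on $M(\mu)$ and $L(\la)$ by involutions fixing the highest vectors, and $\Xc^\ve$ is $\Lc(M(\mu),L(\la))$ with $\si$ acting by $\phi\mapsto\ve\,\si\phi\,\si$. In the orthogonal case with $p=0$ we take the module induced from $K^\circ$,
\[
\Xc^+=\Lc(M(\mu),L(\la))\oplus\Lc(M(\si\mu),L(\si\la)).
\]
Its summands are not isomorphic. For $h_1\ne0$ their right central characters differ, and for $h_1=0$ Lemma~\ref{lem:simple} applies. So $\Xc^\ve$ is simple in all cases. For a finite-dimensional $K$-module $W$ we have
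\begin{equation}\label{inv}
(\Xc^\ve\ot W)^K=\Hom_{\g_M}(M(\mu),L(\la)\ot W)^\ve,
\end{equation}
where the superscript denotes the $\ve$-eigenspace of $\si$ if $p>0$ and the whole space if $p=0$.

\subsection{Irreducible summands}

Let $N>M$ and put $U^\ve=\Xc^\ve(\la,\mu)^K$. By \eqref{inv}, $L(\la)^+_\mu$ is the direct sum of the $U^\ve$.

\begin{prop}\label{prop:irr}
If $U^\ve\ne0$, it is an irreducible highest weight module over $\Y(\g_{N-M})$. For each $k$ its highest vector has the least $k$-depth occurring in $U^\ve$.
\end{prop}

\begin{proof}
For nonzero $v\in U^\ve$ the subspace $\U(\g_N)v$ is $K$-stable and so equals $\Xc^\ve$. Taking invariants gives $\U(\g_N)^Kv=U^\ve$. By (I), applied to the associated graded algebra, $\U(\g_N)^K$ is generated by $\U(\g_M)^K$ and the coefficients of the $\Sigma_{ab}(u)$. Since $\U(\g_M)^K$ acts by scalars, irreducibility follows from \eqref{action}.

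The weight spaces of $U^\ve$ are finite-dimensional. One with the least sum of depths is annihilated by all $s_{ab}(u)$ with $a<b$. The $s_{aa}(u)$ commute on it, and a common eigenvector $\xi$ is a highest vector. By the Poincar\'e--Birkhoff--Witt theorem the module is obtained from $\xi$ by applying coefficients of the $s_{ab}(u)$ with $a>b$; see \cite[Section~4]{M1} for these two facts. Such coefficients do not lower any depth.
\end{proof}

The next proposition explains the hypothesis on $\mu$. It is not used later.

\begin{prop}\label{prop:sharp}
If $n-m\ge2$ and $\mu$ is not dominant, then there is $\la$ such that the $\Y(\g_{N-M})$-module $L(\la)^+_\mu$ is not completely reducible.
\end{prop}

\begin{proof}
There is a dominant $\mu'\ne\mu$ with $M(\mu)\subset M(\mu')$. Choose $\la$ far inside the antidominant chamber, with $\la^{(m)}-\mu\in\ZZ^m$ and $\|\la^{(m)}-\mu\|\ne\|\la^{(m)}-\mu'\|$. Then $L(\la)$ is a Verma module and all $l_i$ are nonzero. Restriction embeds $L(\la)^+_{\mu'}$ into $L(\la)^+_\mu$. Denote the image by $S$.

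Since $L(\la)$ is self-dual, $L(\la)^+_\mu$ has the same character as the $\mu$-weight space in the coinvariants of this Verma module under the negative root vectors of $\g_M$. Up to a factor independent of $\mu$, the part of least $m$-depth in this character is the product of the complete symmetric polynomials of degrees $|\la_i-\mu_i|$ in $n-m$ variables. In two or more variables such a product determines the degrees, as the specialization $(1,t,0,\dots,0)$ shows. Hence $S$ is a nonzero proper submodule.

Let $0\ne\phi\in L(\la)^+_\mu$ and $\psi\in L(\la)^+_{\mu'}$. Lift $\psi$ through the surjection $\U(\g_N)\ot M(\mu)\to L(\la)$ defined by $\phi$, restrict the lift to $M(\mu)$, and apply (B1). This gives $S\subset\U(\g_N)^{\g_M}\phi$.

For even $N$ the algebras $\U(\g_N)^{\g_M}$ and $\U(\g_N)^K$ act by the same operators. In the orthogonal case this is because the Pfaffian of $\oa_N$ changes sign under $\si$ and acts by a nonzero scalar. Thus every nonzero submodule contains $S$. For odd $N$ the element $\si$ acts on weight vectors by the parity of the weight. Both its eigenspaces in $S$ are nonzero, because of the root vectors $F_{a0}$ in the character above. The same argument then applies inside each eigenspace of $\si$, and in one of them $S$ is proper.
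\end{proof}

\section{Degenerate affine Hecke algebras}\label{sec:he}

\subsection{Multisegment duality}

The algebra $\Hc_d$ is generated by the symmetric group $\Sym_d$, with transpositions $P_{st}$, and commuting elements $x_1,\dots,x_d$. The relations are $x_{s+1}=P_{s,s+1}x_sP_{s,s+1}+P_{s,s+1}$ and $[P_{s,s+1},x_t]=0$ for $t\ne s,s+1$. A segment defines two one-dimensional modules. In the {\it row} module the symmetric group acts trivially and the $x_s$ run through the segment in increasing order. In the {\it column} module the group acts by the sign and the order is decreasing. Let $S^\ga$ be the Specht module of a partition $\ga$. We need the following results.
\begin{itemize}
\item[(H1)] The joint spectrum of $x_1,\dots,x_d$ on a finite-dimensional module, counted with multiplicities, determines its composition factors. The spectrum of an induced module consists of the shuffles of the spectra of the factors \cite[Chapter~5]{K}.
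\item[(H2)] Let $\tau$ be the partition formed by the lengths of the segments of $\mm$. The module induced from their row modules contains $S^\tau$ once. Let $Z(\mm)$ be the composition factor containing it. Distinct multisegments give non-isomorphic modules; see \cite{Z} and \cite[Section~2]{S}.
\item[(H3)] Twisting by the involution $P_{s,s+1}\mapsto-P_{d-s,d-s+1}$, $x_s\mapsto x_{d-s+1}$ takes $Z(\mm)$ to $Z(\mm^\sharp)$, where $\mm^\sharp$ is described as follows. A {\it path} in $\mm$ is a sequence of vertices $(\De^0,y),(\De^1,y+1),\dots,(\De^r,y+r)$, where $\De^0<\dots<\De^r$ belong to $\mm$ and $y+t\in\De^t$. The number of segments of $\mm^\sharp$ containing $y$ and $y+r$ is the maximal number of vertex-disjoint paths of this form \cite{MW,KZ}. For the passage to $\Hc_d$ see \cite{L} and \cite[Section~3]{BW}.
\end{itemize}

\begin{lem}\label{lem:cut}
Fix $\mm$ and $r\ge0$, and let $e$ be the degree of $D[\mm,r](u)$. Let $Z_d\subset Z(\mm)$ be the sum of the isotypic components of types $S^\ga$, where $\ga$ has at most $r$ rows, for the group permuting the last $|\mm|-d$ indices. Then $Z_d=0$ for $d<e$, and $Z_e\ne0$. The only eigenvalue of $(u-x_1)\cdots(u-x_e)$ on $Z_e$ is $D[\mm,r](u)$.
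\end{lem}

\begin{proof}
We first show that $\delta_r(x)$ is the number of segments of $\mm^\sharp$ containing $x-r$ and $x$. Let $\mathcal Q$ be the poset in the definition of $\delta_r(x)$. In any chain $\De^0<\dots<\De^r$ of $\mathcal Q$ we have $x-r+t\in\De^t$, because both ends increase at each step. So these chains are the paths of (H3) with $y=x-r$. By Menger's theorem we must show that $\delta_r(x)$ is the least size of a set of vertices meeting all these paths.

The segments occurring in such a set meet all chains of $r+1$ elements. Conversely, suppose that $T\subset\mathcal Q$ meets all these chains. Let $g(\De)\le r$ be the largest size of a chain in $\mathcal Q\setminus T$ lying weakly below $\De$. Given a chain $\De^0<\dots<\De^r$, take the least $t$ with $g(\De^t)\le t$. If $t>0$ then $g(\De^{t-1})\ge t$. It follows, also for $t=0$, that $g(\De^t)=t$ and $\De^t\in T$. So the vertices $(\De,x-r+g(\De))$ with $\De\in T$ meet all the paths. This proves the claim. In particular,
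\[
e=\sum_{\Gamma\in\mm^\sharp}\max\{|\Gamma|-r,0\}.
\]

By (H3), $Z(\mm)$ is a subquotient of the module induced from the column modules of $\mm^\sharp$. The restriction of the latter to $\Hc_d\ot\Hc_{|\mm|-d}$ has a Mackey filtration. Each quotient is obtained by assigning the $d_\Gamma$ largest elements of every $\Gamma\in\mm^\sharp$ to $\Hc_d$, where $\sum d_\Gamma=d$. Over $\Sym_{|\mm|-d}$ it is a multiple of the module induced from the sign character of the Young subgroup with blocks of sizes $|\Gamma|-d_\Gamma$. It contains a type with at most $r$ rows only if $d_\Gamma\ge|\Gamma|-r$ for all $\Gamma$. Hence $d\ge e$, and for $d=e$ the elements assigned to $\Hc_d$ are the roots of $D[\mm,r](u)$.

Finally, $Z(\mm)$ contains the Specht module whose columns have lengths $|\Gamma|$. Its restriction to $\Sym_{|\mm|-e}$ contains the type formed by the first $r$ rows. So $Z_e\ne0$.
\end{proof}

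\subsection{Harish-Chandra bimodules}

Let $O_N$ or $Sp_N$ act on $V=\CC^N$ by inverse transposed matrices, so that $F_{ij}$ acts as $-e_{ji}+\theta_{ij}e_{-i,-j}$. This module is isomorphic to the vector representation. For a $\g_N$-module $\Xc$ the matrix $F=\sum F_{ij}\ot e_{ij}$ then acts on $\Xc\ot V$ as $-\Omega$, where $\Omega=\frac12\sum F_{ij}\ot F_{ji}$. In particular, $F$ commutes with the diagonal action of $\g_N$. On $V\ot V$ we have $\Omega=P-Q$, where $P$ is the flip and $Q$ factors through the contraction.

On $\Xc\ot V^{\ot d}$ consider the commuting operators
\begin{equation}\label{jm}
x_s=\Omega_{\Xc s}+\sum_{t<s}\Omega_{ts}+\kappa_N=\tfrac12(C_s-C_{s-1}).
\end{equation}
Here $C_s$ is the Casimir element $\frac12\sum F_{ij}F_{ji}$ acting on $\Xc\ot V^{\ot s}$. Its eigenvalue on a module of highest weight $\la$ is $\sum(l_i^2-\rho_i^2)$.

For an equivariant module $\Xc\ne0$ put $E_d(\Xc)=(\Xc\ot V^{\ot d})^K$. Let $\deg\Xc$ be the least $d$ with $E_d(\Xc)\ne0$, and write $E(\Xc)$ for this space. The degree does not change if $V$ is replaced by $\CC^M$. Contractions map $E_d$ to $E_{d-2}$, so they vanish on $E(\Xc)$. Therefore the permutations and the operators \eqref{jm} make $E(\Xc)$ an $\Hc_d$-module.

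We also recall Weyl's decomposition $\bigoplus_\ga W_\ga\ot S^\ga$ of the traceless tensors in $V^{\ot d}$, where each $W_\ga$ is zero or an irreducible module over $O_N$ or $Sp_N$.

In the rest of this section $N=M$, and we write $\mm^\ve=\mm^\ve_m$.

\begin{lem}\label{lem:lm}
Let $\Xc$ and $\Xc'$ be simple equivariant modules on which $\U(\g_N)^K$ acts by the same character. Then $E(\Xc)$ is a simple module over the Hecke algebra. If the degrees are equal and $E(\Xc)\cong E(\Xc')$, then $\Xc\cong\Xc'$.
\end{lem}

\begin{proof}
Let $d=\deg\Xc$ and $A=(\U(\g_N)\ot{\rm End}\,V^{\ot d})^K$. By (I), the algebra $A$ is generated by $\U(\g_N)^K$ and the elements $\Omega_{\Xc s}$, $P_{st}$, $Q_{st}$. So it acts on $E(\Xc)$ through $\Hc_d$. The components of a nonzero $\phi\in E(\Xc)$ generate $\Xc$, and taking invariants gives $A\phi=E(\Xc)$. Now let $\theta:E(\Xc)\to E(\Xc')$ be an isomorphism. If $\Xc\not\cong\Xc'$, the components of $(\phi,\theta\phi)$ generate $\Xc\oplus\Xc'$. This is impossible, because $A(\phi,\theta\phi)$ lies in the graph of $\theta$.
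\end{proof}

\begin{thm}\label{thm:hc}
If $N=M$ and $(\la,\mu)$ is admissible, then $\deg\Xc^\ve(\la,\mu)=|\mm^\ve|$ and $E(\Xc^\ve(\la,\mu))\cong Z(\mm^\ve)$.
\end{thm}

\begin{proof}
Suppose first that $\ve=+$. Define $\Ic\supset\Xc^+$ in the same way as $\Xc^+$, with $L(\la)$ replaced by the dual Verma module $M(\la)^\vee$. The space $\Hom_{\g_N}(M(\mu),M(\la)^\vee\ot V^{\ot d})$ is naturally isomorphic to the subspace of weight $\mu-\la$ in $V^{\ot d}$. It is nonzero for the first time when $d=|\mm^+|$. For this $d$ and for $p>0$, the element $\si$ acts on it trivially. So it equals $E(\Ic)$.

Tensoring with one copy of $V$ at a time gives a filtration of $M(\la)^\vee\ot V^{\ot d}$ by dual Verma modules. The $C_s$ preserve it and act by scalars on the quotients, and $\Hom(M(\mu),\,\cdot\,)$ is exact on it. Hence the spectrum of $E(\Ic)$ is indexed by the shortest lattice walks from $(l_i)$ to $(h_i)$. By \eqref{jm} a step $l\to l\pm1$ contributes the eigenvalue $\pm l+1/2$. So the spectrum consists of the shuffles of the $\De_i$. By (H1), $E(\Ic)$ has the same composition factors as the module induced from the row modules of $\mm^+$. In particular it contains $S^\tau$, with $\tau$ as in (H2). By Weyl's decomposition this means that $(\Ic\ot W_\tau)^K\ne0$.

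We claim that every composition factor $L(\la')$ of $M(\la)^\vee/L(\la)$ satisfies $\|\la'-\mu\|>\|\la-\mu\|$. By the Bernstein--Gelfand--Gelfand theorem, $\la'$ is reached from $\la$ by shifted reflections, each subtracting $c\al$ with $c\in\ZZ_{>0}$ and $\al$ a positive root. Such a step adds $2c(\mu+\rho,\al)$ to the squared distance from $\mu$. This is nonnegative by dominance, and at the first step it is nonzero by admissibility. The claim follows.

The weights of $W_\tau$ have length at most $\|\la-\mu\|$. So $\Hom(M(\mu),L(\la')\ot W_\tau)=0$ for these $\la'$, and therefore
\begin{equation}\label{mintype}
(\Xc^+\ot W_\tau)^K\ne0.
\end{equation}
Thus $E(\Xc^+)$ is a simple submodule of $E(\Ic)$ containing $S^\tau$, and it is $Z(\mm^+)$.

Now let $\ve=-$, so that $p>0$. We use descending induction on $\|\la-\mu\|$ among the finitely many admissible $\la$ with a given central character. Permute the pairs $(l_i,h_i)$ and change the signs of some of them to get weights $\la^\circ,\mu^\circ$ whose first $\lfloor p/2\rfloor$ coordinates vanish. The central characters do not change; for even $N$ this is because a pair $(0,0)$ is present. The new weights are characters of the standard parabolic subalgebra whose Levi factor is the sum of $\oa_p$ and the Cartan subalgebra. Let $M_p(\la^\circ)$ and $M_p(\mu^\circ)$ be the induced modules. Let $\Ic^\pm$ be $\Lc(M_p(\mu^\circ),M_p(\la^\circ)^\vee)$ with its two actions of $\si$.

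The space $E_d(\Ic^\pm)$ is isomorphic to the space of tensors of weight $\mu^\circ-\la^\circ$ in $V^{\ot d}$ on which $O_p$ acts trivially or by the determinant, respectively. The determinant first occurs in the $p$-th tensor power of $\CC^p$. It occurs there once, through the chain $\Lambda^0\CC^p,\Lambda^1\CC^p,\dots,\Lambda^p\CC^p$. The Casimir element of $\oa_p$ acts on $\Lambda^j\CC^p$ by $j(p-j)$, so this chain contributes the eigenvalues $(p-1)/2,\dots,-(p-1)/2$.

Repeat the calculation of the spectrum with $\si$-stable filtrations by dual parabolic Verma modules. We find that $E(\Ic^+)$ has the composition factors of the module induced from the rows of $\mm^+$. For $E(\Ic^-)$ one more factor is added to the induction, the column module of $\langle-p/2,p/2\rangle$. The resulting module is a subquotient of the one induced from the rows of $\mm^-$. It contains the Specht module obtained by adding $p$ parts equal to $1$ to $\tau$. Hence $Z(\mm^\pm)$ is a composition factor of $E(\Ic^\pm)$.

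The modules $\Ic^\pm$ have central characters and finite $K$-multiplicities, so they have finite length. By (B2) their composition factors have the form $\Xc^{\ve'}(\la',\mu)$, where $\la'$ has the central character of $\la$. By Lemma~\ref{lem:lm} and the first part of the proof, $\Xc^+(\la,\mu)$ occurs in $\Ic^+$. Therefore $\Xc^-(\la,\mu)$ occurs in $\Ic^-$. Let $\Xc'=\Xc^{\ve'}(\la',\mu)$ be a composition factor of $\Ic^-$ with $E(\Xc')\cong Z(\mm^-)$, and suppose that $\Xc'\not\cong\Xc^-(\la,\mu)$.

The multiplicity of an irreducible $K^\circ$-module in $\Ic^-$ is at most the multiplicity of the weight $\la^\circ-\mu^\circ$ in that module. So the types whose highest weights have length at most $\|\la-\mu\|$ have total multiplicity at most one. By \eqref{mintype} such a type occurs in $\Xc^-(\la,\mu)$, while $\Xc'$ contains a type of length $\|\la'-\mu\|$. Hence $\|\la'-\mu\|>\|\la-\mu\|$. By induction and (H2), the multisegment $\mm^{\ve'}$ of $(\la',\mu)$ equals the multisegment $\mm^-$ of $(\la,\mu)$.

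However, for fixed $\mu$ the multisegment $\mm^\ve$ determines $\mm^+$. Call a real $t\ge0$ excessive if $\mm^\ve$ has more segments $\langle b,c\rangle$ with $c=\pm t$ than there are indices $i$ with $h_i=\pm t$. For $\ve=+$ no number is excessive. For $\ve=-$ the largest excessive number is $p/2$, by the definition of $p$. So the segments \eqref{string} can be recognized and removed. Since $\|\la-\mu\|^2=\sum_{\De\in\mm^+}|\De|^2$, we get $\|\la'-\mu\|=\|\la-\mu\|$, a contradiction.
\end{proof}

\section{Highest weights}\label{sec:hw}

Let $N>M$. Fix an admissible pair and a sign $\ve$, which we drop from the notation. For $m\le k\le n$ put $\Xc_k=\Xc^\ve(\la^{(k)},\mu)$. This is a simple equivariant module over $\g'=\g_{N'}$, where $N'=M+2(k-m)$. Let $V'$ and $V_+$ be the spans of the $e_i$ with $|i|\le k$ and with $i>k$, respectively. By \eqref{top} the component of $k$-depth zero in $\Xc=\Xc_n$ is $\Xc^{\uu_k}=L_k\ot\Xc_k$.

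\begin{prop}\label{prop:eig}
Suppose that $U\ne0$. Let $\xi$ be its highest vector and write the highest weight as $\mu_a(u)=\nu(u)\,w^{-1}(w+\la_a)\,\pi_a(u)$. Let $m\le k<n$ and let $d$ be the $k$-depth of $\xi$. Then $d=\deg\Xc_k$. Moreover, there is a nonzero $\zeta\in E(\Xc_k)$, of the same weight as $\xi$ under the $F_{aa}$ with $m<a\le k$, such that
\begin{equation}\label{eig}
\prod_{s=1}^d\frac{z-x_s+1}{z-x_s}\;\zeta=\prod_{a=k+1}^n\pi_a(z-a+m+1)\;\zeta.
\end{equation}
\end{prop}

\begin{proof}
Let $Y$ be the component of $k$-depth $d$ in $U$. By Proposition~\ref{prop:irr} it is annihilated by all elements of $\U(\g_N)^K$ which lower the depth. Consider the block $J=\sum_{|i|\le k<a}F_{ia}\ot e_{ia}$ of $F$. It maps $\Xc\ot V_+$ to $\Xc\ot V'$ and commutes with $K$ and $\g'$. Its entries lower the depth by $1$ and generate $\uu_k$. Their commutators are $K$-invariant and central in $\uu_k$, and so they annihilate $Y$. Therefore $\beta=J_1\cdots J_d$ defines an embedding
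\[
\beta:Y\to\Hom_{\Sym_d}\big(V_+^{\ot d},\,L_k\ot E_d(\Xc_k)\big),
\]
which does not depend on the order of the factors. In particular, $\deg\Xc_k\le d$.

Put $\pp=\g'+\uu_k$ and grade it by the amount by which the depth is lowered. The space $\U(\pp)_d\,\xi$ is a nonzero equivariant $\g'$-submodule of $L_k\ot\Xc_k$, so it contains a copy of $\Xc_k$. Hence for $d'=\deg\Xc_k$,
\begin{equation}\label{nonzero}
\big(\U(\pp)_d\ot(\CC^M)^{\ot d'}\big)^K\,\xi\ne0.
\end{equation}
As a $K$-module, $\pp$ is the sum of $\g_M$ in degree $0$, copies of $\CC^M$ in degrees $0$ and $1$, and trivial modules. By (I), the space $({\rm S}(\pp)_d\ot(\CC^M)^{\ot d'})^K$ is spanned by products of traces, scalar products and elements of the trivial summands. The factors involving the $d'$ extra vectors have total degree at most $d'$. If $d'<d$, every product therefore has a factor of positive degree in ${\rm S}(\pp)^K$. By induction on the filtration, every invariant in \eqref{nonzero} is then a sum of terms with a right factor of positive degree in $\U(\pp)^K$. Such terms annihilate $\xi$. So $d'=d$.

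Next we calculate the action of $\Sigma=\Sigma(u)$ on $Y$. Use one more copy of $V$, labelled by $0$. Let $F'$ and $F''$ be the diagonal blocks of $F$ for $V'$ and $V_+$. For $\eta\in Y\ot V_+$ put $\eta'=-(w+F_{\Bc\Bc})^{-1}F_{\Bc\Ac}\,\eta$, so that
\begin{equation}\label{schur}
(w+F_0)(\eta+\eta')=\Sigma_0\,\eta.
\end{equation}
The entries $\Sigma_{ab}$ with $a\le k<b$ annihilate $Y$, so $\Sigma_0\eta$ takes values in $Y\ot V_+$. The $V'$-component of \eqref{schur} now gives $\eta'=-(w+F'_0)^{-1}J_0\,\eta$.

Let $\widehat J_s$ be $J_s$ with its entries acting diagonally on $\Xc\ot V$. It commutes with $F_0$. When the $0$-th factor lies in $V_+$ it equals $J_s$, and when this factor lies in $V'$ it equals $J_s-P_{0s}$. Apply $\widehat J_1\cdots\widehat J_d$ to \eqref{schur}. Since $\eta'$ has depth $d-1$, exactly one flip occurs in each nonzero term coming from $\eta'$. On $\Xc^{\uu_k}\ot V_+$ the matrix $F$ acts as $F''$. We obtain the following identity on $Y\ot V_+\ot V_+^{\ot d}$:
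\[
\beta\,\Sigma_0=(w+F''_0)\Big(\beta+\sum_{s=1}^d\Big(\prod_{t\ne s}J_t\Big)(w+F'_s)^{-1}J_s\,P_{0s}\Big).
\]
The product over $t\ne s$ commutes with $\g'$. Moving it to the right replaces $w+F'_s$ by $z-y_s$, where
\[
z=w+\kappa_{N'}=u+k-m,\qquad y_s=\Omega'_{\Xc s}+\sum_{t\ne s}\Omega'_{ts}+\kappa_{N'},
\]
and $\Omega'$ refers to $\g'$. So the sum equals $\sum_s(z-y_s)^{-1}\beta P_{0s}$.

On $E(\Xc_k)$ we have $y_s=x_s+\sum_{t>s}P_{st}$ and $P_{st}y_s=y_tP_{st}$. Hence
\[
(z-y_s)^{-1}=(z-x_s)^{-1}\Big(1+\sum_{t>s}(z-y_t)^{-1}P_{st}\Big).
\]
Iterate this relation, move the permutations through $\beta$, and use $P_{st}P_{0s}=P_{0s}P_{0t}$. The result is
\[
\beta\,\Sigma_0=(w+F''_0)\sum_{j\ge0}\ \sum_{s_1<\dots<s_j}(z-x_{s_1})^{-1}\cdots(z-x_{s_j})^{-1}\,\beta\,P_{0s_1}\cdots P_{0s_j}.
\]
Let $E^{(s)}_{ab}$ be composition with $e_{ba}$ in the $s$-th argument. These operators are matrix units on $\Hom(V_+^{\ot d},L_k\ot E(\Xc_k))$. We have shown that $\beta$ intertwines the matrix $(\Sigma_{ab})_{a,b>k}$ with
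\[
(w+F'')\Big(1+\frac{E^{(1)}}{z-x_1}\Big)\cdots\Big(1+\frac{E^{(d)}}{z-x_d}\Big).
\]
Each factor satisfies the defining relations of the Yangian $\Y(\gl_{n-k})$, and entries of different factors commute. So the quantum determinant of the product is the product of the quantum determinants \cite[Chapter~1]{M3}. For the first factor it is the scalar $\prod_{a>k}(w+\la_a-a+k+1)$, and for the others it is $(z-x_s+1)/(z-x_s)$. On the other hand, the quantum determinant of $(\Sigma_{ab})_{a,b>k}$ acts on $\xi$ as $\prod_{a>k}\Sigma_{aa}(u-a+k+1)$. Thus $\beta(\xi)$ satisfies \eqref{eig}, and we take for $\zeta$ any nonzero component of $\beta(\xi)$ in $E(\Xc_k)$.
\end{proof}

To find the left hand side of \eqref{eig} we compare $\Xc_k$ with a Harish-Chandra bimodule for $\g'$.

\begin{prop}\label{prop:comp}
Let $m\le k\le n$ and $d=\deg\Xc_k$. Then $d\le\deg D_k(u)$. Suppose that $E(\Xc_k)$ contains a nonzero vector $\zeta$ of weight $(\omega_{m+1},\dots,\omega_k)$ such that
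\begin{equation}\label{weight}
\sum_{a=m+1}^k(\omega_a-\la_a)=|\mm_m|-d.
\end{equation}
Then $d=\deg D_k(u)$, and $\zeta$ is a generalized eigenvector of $(u-x_1)\cdots(u-x_d)$ with eigenvalue $D_k(u)$.
\end{prop}

\begin{proof}
For $k=m$ this follows from Theorem~\ref{thm:hc}, so let $r=k-m>0$. Put $\wt\mu_i=-h_i-\rho_i$ for $i=1,\dots,k$. The $\g'$-weight $\wt\mu$ extends $\mu$ and is dominant. The pair $(\la^{(k)},\wt\mu)$ is admissible and has the same $p$. Let $G$ be $O_{N'}$ or $Sp_{N'}$. By Theorem~\ref{thm:hc}, the $G$-equivariant module $\wt\Xc=\Xc^\ve(\la^{(k)},\wt\mu)$ satisfies $E(\wt\Xc)\cong Z(\mm_k)$.

Let $\ga$ be a partition with at most $r$ rows. Since $2r<N'$, the module $W_\ga$ is irreducible and self-dual over $\g'$. Its lowest vector is fixed by $K$ and has weight $\bar\ga=(0,\dots,0,\ga_r,\dots,\ga_1)$. Put $X=L(\la^{(k)})\ot V'^{\,\ot j}$, and let $\mathfrak b$ be the Borel subalgebra of $\g'$. By \eqref{inv},
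\[
(\wt\Xc\ot V'^{\,\ot j}\ot W_\ga)^G=\Hom_{\mathfrak b}(\CC_{\wt\mu}\ot W_\ga,\,X)^\ve.
\]
Over the nilradical of $\mathfrak b$, the module $W_\ga$ is generated by its lowest vector. The defining relations say that this vector is annihilated by the powers $e_\al^{1-(\bar\ga,\al^\vee)}$ of the simple root vectors. So the space above consists of the vectors of weight $\wt\mu+\bar\ga$ in $X^\ve$ annihilated by these powers. For the simple roots of $\g_M$ the exponent is $1$. We get an embedding
\begin{equation}\label{emb}
(\wt\Xc\ot V'^{\,\ot j}\ot W_\ga)^G\hookrightarrow E_j(\Xc_k)
\end{equation}
which commutes with $x_1,\dots,x_j$.

If $j+|\ga|=|\mm_k|$, then by Weyl's decomposition the left hand side of \eqref{emb} is $\Hom_{\Sym_{|\ga|}}(S^\ga,Z(\mm_k))$, where the group permutes the last $|\ga|$ indices. By Lemma~\ref{lem:cut} it is nonzero for $j=\deg D_k(u)$ and some $\ga$. This proves the inequality.

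Given $\zeta$, define $\ga$ by $\bar\ga_a=\omega_a-\wt\mu_a$ for $a>m$. We may take the $h_a$ and their gaps as large as we wish. Then $\ga$ is a partition, and the exponents for the remaining simple roots are so large that $\zeta$ lies in the image of \eqref{emb} with $j=d$. Since $\la_a-\wt\mu_a=|\De_a|$, condition \eqref{weight} says that $d+|\ga|=|\mm_k|$. Lemma~\ref{lem:cut} now gives $d\ge\deg D_k(u)$, and also the eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vanishing for non-admissible pairs follows from Lemma~\ref{lem:simple}. The decomposition and irreducibility were obtained in Section~\ref{sec:cr}. If $D_n(u)=1$, then $\deg\Xc_n=0$ by Proposition~\ref{prop:comp}, which means that $U\ne0$.

Conversely, suppose that $U\ne0$, and let $d_k$ be the $k$-depth of $\xi$. By Proposition~\ref{prop:eig} we have $d_k=\deg\Xc_k$ for $k<n$, and for $k=n$ both sides are zero. Theorem~\ref{thm:hc} gives $d_m=|\mm_m|$. Take $\zeta$ from Proposition~\ref{prop:eig} if $k<n$, and take $\zeta=\xi$ if $k=n$. The left hand side of \eqref{weight} equals $d_m-d_k$, so \eqref{weight} holds. For $k=n$, Proposition~\ref{prop:comp} gives $D_n(u)=1$. For $k<n$ it gives, together with \eqref{eig},
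\[
\prod_{a=k+1}^n\pi_a(z-a+m+1)=\frac{D_k(z+1)}{D_k(z)}.
\]
This relation also holds for $k=n$. Divide the relation for $k-1$ by the one for $k$ and put $z=u+k-m-1$ to get \eqref{hw}.
\end{proof}

\section{Finite-dimensional representations}\label{sec:fd}

Suppose now that $L(\la)$ and $L(\mu)$ are finite-dimensional and that $\la_i-\mu_i\in\ZZ$ for $i\le m$. Then $(\la,\mu)$ is admissible and $L(\la)^+_\mu=\Hom_{\g_M}(L(\mu),L(\la))$. In the orthogonal case, $p>0$ if and only if $N$ is odd or $\la_1=\mu_1=0$.

One summand is treated separately. If $N$ is odd and $\la$ is a spinor weight, then $p=1$ and the added segment $\{0\}$ is incomparable with all the others. So $D^-_m(u)=uD^+_m(u)$, and $D^-_k(u)=D^+_k(u)$ for $k>m$. Hence $U^-\ne0$ if and only if $U^+\ne0$, and the highest weight of $U^-$ is obtained from that of $U^+$ by multiplying $\mu_{m+1}(u)$ by $1+u^{-1}$.

In all other cases the inequalities $|l_1|<l_2<\cdots$ and $|h_1|<h_2<\cdots$ show that $\mm^\ve_n$ is totally ordered. List the segments of $\mm^\ve_m$ as $\langle b_1,c_1\rangle<\dots<\langle b_s,c_s\rangle$. Put $b_{s+r}=l_{m+r}$ for $r\ge1$, and $c_0=-\infty$, $c_{s+1}=+\infty$. For $0\le j\le s$ and $1\le r\le n-m$ set
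\[
g_{jr}={\rm mid}\{c_j+1,\ b_{j+r}-r+1,\ c_{j+1}\},
\]
where mid denotes the median.

\begin{cor}\label{cor:fd}
In these cases $U^\ve\ne0$ if and only if $c_j+n-m\le b_{j+n-m}$ for $j=1,\dots,s$. The highest weight is then
\[
\mu_{m+r}(u)=\frac{\nu(u)}{w}\cdot\frac{\prod_{j=0}^s(u-g_{jr}+1/2)}{\prod_{j=1}^s(u-c_j+1/2)},\qquad r=1,\dots,n-m.
\]
In particular, for $1\le r<n-m$ the Drinfeld polynomial defined by $\mu_{m+r}(u)/\mu_{m+r+1}(u)=P_{r+1}(u+1)/P_{r+1}(u)$ is
\[
P_{r+1}(u)=\prod_{j=0}^s\ \prod_{t=g_{jr}+1}^{g_{j,r+1}}(u-t+1/2).
\]
\end{cor}

\begin{proof}
The segments meeting $\{x-r,\dots,x\}$ are consecutive in the chain. Hence the multiplicity of $x\in b_1+1/2+\ZZ$ as a root of $D^\ve_{m+r}(u)$ is the number of $j\le s$ with $b_{j+r}<x<c_j+r$. This gives the criterion, and also
\[
\frac{D^\ve_{m+r}(z+1)}{D^\ve_{m+r}(z)}=\prod_{j=1}^s\frac{z-\min\{b_{j+r},c_j+r\}+1/2}{z-c_j-r+1/2}.
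\]
Substitute this into \eqref{hw}. With $v=u+1/2$ we have $w+\la_{m+r}=v-(b_{s+r}-r+1)$. It remains to collect the factors containing $b=b_{j+r}-r+1$ by the identity
\[
\frac{(v-\min\{b,c_{j+1}\})(v-c_j-1)}{v-\min\{b,c_j+1\}}=v-g_{jr},\qquad 1\le j\le s.
\]
The factor left over is $v-g_{0r}$.
\end{proof}

Let $\ell(\la)$ and $\ell(\mu)$ denote the numbers of nonzero coordinates.

\begin{cor}\label{cor:red}
Let $\g_N=\oa_N$ and $\Hom_{\oa_M}(L(\mu),L(\la))\ne0$. If $p>0$ and $\ell(\la)+\ell(\mu)\ge M$, this $\Y(\oa_{N-M})$-module is the direct sum of two non-isomorphic irreducible modules. Otherwise it is irreducible.
\end{cor}

\begin{proof}
We may suppose that $p>0$. Since $\mm^+_n\subset\mm^-_n$, we have $U^+\ne0$. If also $U^-\ne0$, the $m$-depths of the two highest vectors differ by $p$, so the summands are not isomorphic. For spinor weights $U^-\ne0$ and $\ell(\la)+\ell(\mu)=n+m\ge M$, as required.

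For integer weights put $q_1=n-\ell(\la)$, $q_2=m-\ell(\mu)$ and $q=\min\{q_1,q_2\}$. Then $p=2q+M-2m$. The module $U^-$ vanishes if and only if $\mm^-_n$ has a path with $n-m+1$ vertices. Since $U^+\ne0$, such a path passes through one of the segments \eqref{string}. After a one-point segment the left ends along a path increase by exactly $1$ at each step, and before it the same holds for the right ends. So the longest such path consists of all the segments \eqref{string}, preceded by the $\De_i$ with $q<i\le q_2$ and followed by the $\De_i$ with $q<i\le q_1$. The number of its vertices is
\[
p+q_1+q_2-2q=n-m+M-\ell(\la)-\ell(\mu).
\]
This is at most $n-m$ if and only if $\ell(\la)+\ell(\mu)\ge M$.
\end{proof}

\begin{example}
For $\spa_4\subset\spa_8$ with $\la=(-2,-8,-10,-13)$ and $\mu=(-4,-7)$ we have $(b_j)=(-10,3,13,17)$ and $(c_1,c_2)=(-9,5)$. Then $(g_{j1})=(-10,3,13)$ and $(g_{j2})=(-9,5,16)$. The roots of $P_2(u)$ are $-19/2$, $7/2$, $9/2$, $27/2$, $29/2$, $31/2$, in agreement with \cite[Example~4.10]{M2}.
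\end{example}

\begin{example}
For even $N$, splitting is impossible when $N-M=2$, but it occurs when $N-M=4$. Take the adjoint representation of $\oa_6$, so that $\la=(0,-1,-1)$, with $M=2$ and $\mu=(0)$. Then $p=2$, and the centralizer $\oa_4\oplus\oa_2$ is the sum of $U^+=\oa_4$ and $U^-=\oa_2$. Their highest weights are
\[
\mu_2(u)=\mu_3(u)=\frac{u-3/2}{u-1/2}\qquad\text{and}\qquad
\mu_2(u)=\mu_3(u)=\frac{u^2-9/4}{u^2-1/4},
\]
respectively.
\end{example}

\end{document}
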